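# Exact exponent for entanglement growth at a dynamical critical point of a random spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random Ising chain can pass from a localized paramagnet to a localized spin glass through a dynamical critical point. A renormalization group argument of Vosk and Altman predicts that interactions make the entanglement entropy grow there as $(\ln t)^{2/\phi}$, with $2/\phi\approx1.24$. In this paper we determine the growth law rigorously for an Ising chain interacting with conserved spins, a model that arises from theirs in a strong field limit. At the critical point the entropy grows as $(\ln t)^{3/2+o(1)}$. At detuning $\Delta$ it equals $(\ln t)^{1+o(1)}\min\{\sqrt{\ln t},1/|\Delta|\}$, uniformly across the transition. The exponent $3/2$ balances the number of spins that influence the cut against the information that slow fermion modes can carry across it. The same law holds in a nearest neighbor chain without conserved spins, over a time window that diverges with the strong field.

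---

The growth of entanglement after a quench distinguishes different kinds of localization. It stops in an Anderson insulator, while in a many-body localized phase it continues as $\ln t$ through dephasing [1]. Logarithmic upper bounds can be proved when the integrals of motion are exponentially localized [2].

Much less is known at transitions between localized phases [3], where the localization length diverges. Without interactions the critical random Ising chain shows $\ln\ln t$ growth [4]. With interactions, Vosk and Altman [5] predicted $(\ln t)^{2/\phi}$, where $\phi$ is the golden ratio, and proposed that this exponent is universal. Simulations were found to be consistent with it [6]. Later work indicates that generic interactions eventually replace the critical point by a thermal phase [7]. To our knowledge, the critical growth law has not been established in any interacting chain. What is that law when the critical point does survive?

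In this paper we answer this question for

$$H=\sum_j\left[J_j\,\sigma^z_j\sigma^z_{j+1}+h_j\,\sigma^x_j+K_j\,\sigma^x_j\tau^x_j\right].\tag{1}$$

Each rung $j=-L+1,\dots,L$ carries two spins $\sigma_j,\tau_j$. The last term is the interaction called $J^x$ in Ref. [5]. Since every $\tau^x_j$ is conserved, the chain cannot thermalize. Models of this type were introduced in Ref. [8]. The closest work is by Hart, Gopalakrishnan and Castelnovo [9]. They found logarithmic growth in such an Ising chain, numerically and perturbatively, with a coefficient set by the localization length.

We take the $J_j$ and the pairs $(h_j,K_j)$ to be independent and identically distributed along the chain, with $h_j>|K_j|$. We assume that $\ln|J_j|$ and the pair $\big(\ln(h_j+K_j),\ln(h_j-K_j)\big)$ have bounded, compactly supported densities of bounded variation. Box distributions qualify, and neither strong disorder nor strong interaction is needed. The detuning is

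$$\Delta=\tfrac12\,\overline{\ln(h^2-K^2)}-\overline{\ln|J|}.$$

As in Ref. [5], all spins start in a random configuration of the $z$ basis. Let $S(t)$ be the entanglement entropy, in bits, between the halves $A=\{j\le0\}$ and $B=\{j\ge1\}$. An overline averages over all randomness, including the initial configuration.

**Theorem.** *For every $\epsilon>0$ there is a $t_0$ such that, for all $t\ge t_0$ and $L\ge(\ln t)^2$,*

$$(\ln t)^{1-\epsilon}\,\xi_t\le\overline{S(t)}\le(\ln t)^{1+\epsilon}\,\xi_t,\qquad \xi_t=\min\left\{\sqrt{\ln t},\,\frac1{|\Delta|}\right\}.\tag{2}$$

*The same bounds hold for a single sample with probability tending to one. The time $t_0$ depends only on $\epsilon$ and on bounds for the supports, heights and variations of the densities. The result also holds with $J_j$ replaced by $J_j\tau^x_j$.*

First, the critical exponent is exactly $3/2$, which exceeds $2/\phi$. Second, both phases have exponent $1$, and the crossover from critical growth occurs at $\ln t\approx\Delta^{-2}$, on the accuracy of (2). We describe the mechanism below and give the full proof in the Supplementary Material (SM).

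**Free fermion sectors –** Fix the values $\tau_j=\pm1$ of the $\tau^x_j$. A Jordan–Wigner transformation gives $H_\tau=\sum_x b_x\,i\chi_x\chi_{x+1}$, with Majorana operators $\chi_x$ and

$$b_{2j-1}=h_j+K_j\tau_j,\qquad b_{2j}=|J_j|.$$

Signs, including the optional factor $\tau_j$ in $J_j$, are absorbed in the $\chi_x$. The cut lies on the bond $x=0$.

Let $\mathsf H$ be the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $b_x$. Its eigenvalues come in pairs $\pm E_k$, with normalized eigenvectors $\psi_k$ of equal modulus. Then $H_\tau=\sum_{E_k>0}E_k\hat n_k$, with commuting $\hat n_k=\pm1$.

The initial state gives all sectors equal weight, so the $b_x$ are independent random variables. The averaged $\sigma^z$ autocorrelation is therefore exactly that of a noninteracting random Ising chain. The transition at $\Delta=0$ is the infinite randomness transition of Refs. [5,10]. The entanglement is different, because the sectors are superposed coherently.

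**Growth of entanglement entropy –** A heuristic count explains the exponent. Write $\Gamma=\ln t$. At criticality the modes below energy $e^{-\gamma}$ have density $\sim1/\gamma^2$, and the localization length at that energy is $\sim\gamma$ [11]. Such a mode has amplitude above $1/t$ at the cut if it lies within a distance $\gamma\Gamma$. This range contains about $\Gamma/\gamma$ such modes.

The energy and weight of each mode depend on the $\tau$ spins, and by time $t$ the other half resolves them to about $\Gamma$ bits. These modes can thus transmit $\Gamma^2/\gamma$ bits. On the other hand, only $\gamma\Gamma$ spins lie within their range. This suggests

$$S\sim\max_\gamma\,\min\{\gamma\Gamma,\ \Gamma^2/\gamma\}=\Gamma^{3/2}.$$

Off criticality the localization length saturates at $1/|\Delta|$, which caps the first entry at $\Gamma/|\Delta|$.

The upper bound turns this count into a compression scheme. We describe $A$ by listing the nearest $\Gamma^{3/2}$ spins, together with the rounded energies and weights of about $\Gamma^{1/2}$ slow modes. Sectors with the same description act on $B$ in the same way, up to a unitary on $A$.

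The lower bound must show that the slow modes really are independent channels. We consider the mixed derivatives

$$\mathcal F_n(x,y)=\sum_k n_k\,\frac{\partial^2E_k}{\partial\ln b_x\,\partial\ln b_y},\qquad x\in A,\ y\in B.\tag{3}$$

For most occupations $n$, this matrix has nearly $\Gamma^{1/2}$ singular values of size at least $t^{-o(1)}$. This remains true on every dense set of rows and columns. Each such singular value suppresses the contribution of distinct sectors to $\operatorname{tr}\rho_A^2$ by a power of $t$.

**Nearest neighbor chain –** Consider the chain $\dots\sigma_j,\tau_j,\sigma_{j+1}\dots$ with

$$H_\Omega=\sum_j\left[\sqrt\Omega\,m_j\tau^z_j+\Omega\,\tau^x_j+h_j\sigma^x_j+K_j\sigma^x_j\tau^x_j\right],\qquad m_j=\sigma^z_j+J_j\sigma^z_{j+1}.\tag{4}$$

This is the Hamiltonian of Ref. [5] with couplings whose distributions alternate along the chain. The $\tau^x_j$ are no longer conserved.

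The $m_j$ commute, so we can rotate each $\tau_j$ about $y$ through the angle $\arctan(m_j/\sqrt\Omega)$. The first two terms become

$$\sqrt{\Omega^2+\Omega m_j^2}\;\tau^x_j=\left[\Omega+\tfrac12(1+J_j^2)+J_j\sigma^z_j\sigma^z_{j+1}+O(\Omega^{-1})\right]\tau^x_j.$$

The rotation differs from the identity, and changes the remaining terms, by $O(L\Omega^{-1/2})$. We obtain (1) with $J_j\to J_j\tau_j^x$, plus single spin fields that do not affect $S$. The two evolved states differ by $O(Lt\,\Omega^{-1/2})$.

We use the Fannes–Audenaert inequality [12]. For pure states at distance $d\le1/2$, with $q$ qubits in $A$,

$$|S-S'|\le qd+h_2(d),\tag{5}$$

where $h_2$ is the binary entropy. For larger $d$, replace $h_2$ by $1$. It follows that (2) holds for $H_\Omega$ whenever

$$t_0\le t\le\Omega^{1/6},\qquad(\ln t)^2\le L\le\Omega^{1/6}.$$

The same estimate allows arbitrary additional local interactions of strength $\Omega^{-1/2}$.

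**Discussion –** In Ref. [5] the entropy is estimated from the residual $J^x$ coupling between neighboring spins that have not yet been decimated. In (1) the $\sigma$ spins have no such coupling, yet the growth is faster. The conserved spins shift the energies of slow modes that extend across the cut, and this dependence is absent from that estimate.

The entropy is also much smaller than the activated length $(\ln t)^2$ of the critical point [10]. At that distance there are too few modes to transmit the available information.

We stress the limits of the result. The theorem concerns a chain with conserved spins, and its extension (4) concerns a finite time window. It shows that $2/\phi$ is not shared by all interacting chains with this transition. It does not determine the growth in a fully generic chain, where further processes may act and thermalization is expected eventually. It also leaves the factors $(\ln t)^{o(1)}$ undetermined.

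**Conclusions –** We have proved matching upper and lower bounds on entanglement growth across a dynamical transition in an interacting random Ising chain. The critical growth is superlogarithmic, with exponent $3/2$, and one formula describes its crossover to both localized phases.

## Supplementary Material

Fix $0<\epsilon\le1/100$ and let $t$ be large. We prove (2) with $\epsilon$ replaced by a fixed multiple of it, which suffices. Constants $c,C>0$ depend only on $\epsilon$ and the bounds on the densities. Lengths are rounded to even integers where needed.

Probabilities refer to the couplings and a uniformly random sector $\tau$. An event is *likely* if it fails with probability at most $Ce^{-c\Gamma^\epsilon}$. We put

$$\xi(\gamma)=\min\{\gamma,1/|\Delta|\}.$$

### A. Single particle estimates

Here $\mathsf H$ has an even number $N\le C\Gamma^4$ of sites. It may describe the whole chain, a half, or a truncated half. The negative moment and spectral averaging arguments adapt standard methods [13], and the gap estimate follows the idea of Ref. [14]. We give proofs because we need the dependence on energy.

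Solutions of $\mathsf Hu=zu$ obey

$$w_{x+1}=\begin{pmatrix}z/b_x&-1/b_x\\ b_x&0\end{pmatrix}w_x,\qquad w_x=\begin{pmatrix}u_x\\ b_{x-1}u_{x-1}\end{pmatrix}.$$

Let $T_I(z)$ be the product of these matrices over an interval $I$. It has unit determinant, so $\|T_I^{-1}\|=\|T_I\|\ge1$.

The walk $V(x)=\sum_{y\le x}(-1)^{y+1}\ln b_y$ has bounded independent steps, variance bounded below, and drift $\Delta$ per rung. At $z=0$ the product splits into two branches, whose moduli evolve as $e^{V}$ and $e^{-V}$. Each power of $z$ switches between the branches.

**Lemma 1.** *For $\Gamma^{2\epsilon}\le\gamma\le20\Gamma$ let $\mathcal W(I,\gamma)=\sum_{|E_k|\le e^{-\gamma}}\sum_{x\in I}\psi_k(x)^2$. It is likely that, for all $\gamma$ and $I$:*

*(a) $\|T_I(z)\|\le\exp[\gamma+\Gamma^\epsilon|I|/\xi(\gamma)]$ for complex $|z|\le2e^{-\gamma}$;*

*(b) $\mathcal W(I,\gamma)\le C\left[1+\Gamma^\epsilon|I|/(\gamma\xi(\gamma))\right]$.*

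*(c) For given $\gamma\le1/|\Delta|$ and $|I|\ge\Gamma^\epsilon\gamma^2$, it is likely that $\mathcal W(I,\gamma)\ge c|I|/\gamma^2$.*

*Proof.* Take blocks of even length $m\approx\gamma\xi(\gamma)\Gamma^{-\epsilon}$. By Hoeffding's inequality and a union bound over positions and integer $\gamma$, it is likely that $V$ varies by at most $\gamma/4$ in every block. Expanding in $z$ bounds the transfer matrix of a block by $e^{\gamma/4}(1+C|z|e^{\gamma/4})^m\le e^{\gamma/3}$. This gives (a).

Let $\mathsf H_m$ be the restriction of $\mathsf H$ to a block. The entries of $\mathsf H_m^{-1}$ are alternating products of couplings, bounded by $Ce^{\gamma/4}$. Hence $\|\mathsf H_m^{-1}\|\le e^\gamma/2$. On the block,

$$\psi_k=E_k\mathsf H_m^{-1}\psi_k+f_k,$$

where $f_k$ lies in the fixed plane spanned by the two boundary columns of $\mathsf H_m^{-1}$. If $|E_k|\le e^{-\gamma}$, at least $3/4$ of the weight of $\psi_k$ on the block lies in this plane. Summing over $k$ bounds the total weight on a block by $8/3$, which gives (b).

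For (c), use disjoint blocks of length $2\gamma^2$. By the central limit theorem, with probability at least $c$ the midpoint value of $V$ lies $3\gamma$ below both end values. The zero energy solution of modulus $e^{-V}$, cut off at the ends and normalized, then satisfies $\|\mathsf H\varphi\|\le Ce^{-3\gamma}$. At least half its spectral weight lies in $|E|\le e^{-\gamma}$. These vectors are orthonormal, and it is likely that a fixed fraction of the blocks supply one. ∎

**Lemma 2.** *Let $Q$ be a Laurent polynomial in $m$ of the $b_x$, with exponents between $-2$ and $2$ and a coefficient of modulus at least $\kappa$. Then*

$$\mathbb P(|Q|\le\kappa\lambda^m)\le Cm\lambda^{1/4}.$$

*Proof.* For $m=1$, factor the associated quartic polynomial and use the bounded density. For general $m$, view $Q$ as a polynomial in the last variable. Apply induction to the coefficient that contains the large monomial. ∎

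**Lemma 3.** *Let $0<E\le C$ and $g=24+\max\{0,\ln(1/E)\}$. For every unit vector $v$,*

$$\overline{\|T_I(E)v\|^{-1/g}}\le C\exp\left[-\frac{c|I|}{g\,\xi(g)}\right].$$

*Proof.* Write each factor as $\mathsf D_x\mathsf R$, where $\mathsf D_x=\operatorname{diag}(1/b_x,b_x)$. A product over three sites is $T=\mathsf D_3(\mathsf R\mathsf D_2\mathsf R)\mathsf D_1\mathsf R$. The entries of $\mathsf R\mathsf D_2\mathsf R$ are $E^2/b_2-b_2$, $\mp E/b_2$ and $-1/b_2$, and each is multiplied by a different monomial in $b_1,b_3$.

So for fixed unit vectors, $\langle v',Tv\rangle$ has a coefficient of size at least $c\min(1,E)$. By Lemma 2 its moment of order $-1/g$ is bounded. Choose $v'$ to be the most expanded direction of a fixed matrix $T'$. Averaging over the three sites gives

$$\overline{\|T'Tv\|^{-1/g}}\le C_0\,\|T'\|^{-1/g}\|v\|^{-1/g}.\tag{S1}$$

The same holds for four sites.

Next we claim that for every $\kappa$ there is a $p>0$ such that a block of some even length $m\le C_\kappa\,g\xi(g)$ has $\|T\|\ge e^{\kappa g}$ with probability at least $p$.

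Suppose first that $g$ is large and, by symmetry, that $\Delta\ge0$. Take $m=g^2$ if $\Delta g\le1$, and $m=2(\kappa+1)g/\Delta$ otherwise. By the invariance principle, with probability at least $p$ the walk stays within $g/20$ of a straight line that rises by $(\kappa+1)g$. Consider the matrix element that starts and ends on the growing branch. Each excursion to the other branch, summed over its endpoints, has relative weight at most $Cm^2E^2e^{g/5}=o(1)$. The claim follows.

Now suppose $g$ is bounded. Two transfer matrices over two sites that differ only in the last coupling have quotient $\operatorname{diag}(b'/b,b/b')$. The products therefore lie in no compact group. They are unbounded, because the closure of a bounded subsemigroup of $SL_2(\mathbb R)$ is a compact group. Thus some length $m$ works with positive probability. This condition is open in $E$ and in the laws of the couplings, so compactness makes $m$ and $p$ uniform.

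Finally, line up $n_b$ such blocks, with a spacer of four sites before each block and after the last. Condition on the blocks. If one has norm at least $e^{\kappa g}$, apply (S1) to the two spacers next to it and to the first spacer. Otherwise apply (S1) to the first spacer only. The moment for the whole segment is at most

$$C_0^3e^{-\kappa}+C_0(1-p)^{n_b}\le\tfrac12,$$

if we choose first $\kappa$ and then $n_b$ large. Iterate over segments, and use (S1) for the remainder. ∎

Call a positive energy mode *relevant* to $I$ if $E_k\ge t^{-10}$ and $|\psi_k|\ge t^{-10}$ somewhere on $I$.

**Lemma 4.** *(a) Each mode has a center $x_k$ with the following property. For $\gamma,r\ge1$, except with probability $CN^3\gamma\,e^{-cr/(\gamma\xi(\gamma))}$, all modes with $|E_k|\ge e^{-\gamma}$ satisfy*

$$|\psi_k(x)|\le Ce^{-cr/\xi(\gamma)}\qquad\text{for }|x-x_k|\ge r.$$

*In particular it is likely that, for all $\gamma\le20\Gamma$, they are below $t^{-30}$ beyond the distance $R(\gamma)=\xi(\gamma)\Gamma^{1+\epsilon}$.*

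*(b) It is likely that at most $C(|I|+\Gamma^{1+3\epsilon})$ modes are relevant to $I$. For $\gamma\ge\Gamma^{2\epsilon}$, at most $C\Gamma^{1+2\epsilon}/\gamma$ of those relevant to a single site have $E_k\le e^{-\gamma}$.*

*(c) With probability $1-O(\Gamma^{-4})$, distinct eigenvalues obey $|E_k-E_l|\ge\varrho|E_k|$, where $\varrho=\Gamma^{-20}$.*

*Proof.* By homogeneity, $\sum_x\partial\ln E_k/\partial\ln b_x=1$. Let $x_k$ be the first bond whose term is at least $1/N$.

The characteristic polynomial is linear in $b_x^2$. Apart from finitely many energies, a given $E$ is therefore an eigenvalue for at most one value of $b_x$. Changing variables from $\ln b_x$ to $\ln E_k$ gives, for any random sets $\mathcal E_x\subset(0,\infty)$ independent of $b_x$,

$$\overline{\#\{k:E_k\in\mathcal E_{x_k}\}}\le CN\sum_x\int\mathbb P(E\in\mathcal E_x)\,\frac{dE}E.\tag{S2}$$

To the left of bond $x$, an eigenvector is proportional to the solution started at the left end, which does not involve $b_x$. Hence $|\psi_k(y)|\le C\|w_y\|/\|w_x\|$ for $y<x$, and similarly on the right. Let $\mathcal E_x$ consist of the $E\in[e^{-\gamma},C]$ for which one such ratio, at distance at least $r$, exceeds $e^{-cr/\xi(\gamma)}$. Lemma 3 and Markov's inequality give $\mathbb P(E\in\mathcal E_x)\le CNe^{-cr/(\gamma\xi(\gamma))}$. This proves (a).

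A relevant mode with $e^{-2\gamma}\le E_k\le e^{-\gamma}$ has at least half its weight within $2R(2\gamma)$ of $I$. By Lemma 1(b) there are at most $C(\Gamma^\epsilon|I|+\Gamma^{1+2\epsilon})/\gamma$ such modes. Sum over dyadic $\gamma\ge\Gamma^{2\epsilon}$. The remaining relevant modes have at least half their weight within $2\Gamma^{1+3\epsilon}$ of $I$, so their number is at most twice the size of that region. This proves (b).

Suppose $|E_k-E_l|<\varrho E_k$. For each site $p$ choose a unit vector $\varphi_p$ in the span of $\psi_k,\psi_l$ that vanishes at $p$. Its restrictions to the two sides of $p$ are approximate eigenvectors of the corresponding subchains, with error at most $\varrho E_k$.

Take the last $p$ for which $\varphi_p$ has at least half its weight to the right of $p$. Then $\varphi_{p+1}$ has at least half its weight on sites $\le p$. The independent subchains $\{x\le p\}$ and $\{x>p\}$ thus both have eigenvalues within $\sqrt2\varrho E_k$ of $E_k$. Apply (S2) to the second, and sum over $p$ and the eigenvalues of the first. The probability is at most $CN^4\varrho$, which proves (c). ∎

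### B. Reduction to a finite chain

Remove the bond across the cut and pass to the interaction picture. Then $S(t)$ is the entanglement of $W|\Psi_0\rangle$, where

$$W=\mathcal T\exp\left[-iJ_0\int_0^t\sigma_0^z(s)\,\sigma_1^z(s)\,ds\right].$$

In the variant with $J_j\tau_j^x$, include $\tau_0^x$ in $\sigma_0^z$.

Number the sites of each half starting from the cut, and start its Jordan–Wigner string there. In each sector the boundary spin is $\sum_x\mathbf v_x(s)\chi_x$. The real unit vector $\mathbf v(s)$ equals $e^{2is\mathsf H}e_1$ up to fixed phases of its components, where $\mathsf H$ now describes that half. The norm of a real combination of Majorana operators is the Euclidean norm of its coefficients.

Truncate a half to $L'$ rungs, with matrix $\mathsf H'$. By Duhamel's formula, $W$ changes by at most $Ct^2\max_{s\le t}|\mathcal G(s)|$, where

$$\mathcal G(s)=(e^{2is\mathsf H'})_{1,\rm end}=\sum_k(e^{2isE'_k}-1)\,\psi'_k(1)\psi'_k({\rm end}).$$

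Modes with $|E'_k|<t^{-10}$ contribute at most $2t^{-9}$. If every other mode is below $t^{-30}$ at one of the two ends, then $W$ changes by $O(t^{-7})$.

For $L'=\Gamma^4$, Lemma 4(a) shows that this condition fails with probability at most $e^{-c\Gamma^2}$. By (5), truncating any $L\le t^2$ to $L'$ changes $S$ by $O(1)$ in mean absolute value.

For $L'\ge t^2$, the power series of the exponential gives $|\mathcal G|\le e^{-L'}$. By (5), the changes in $S$ from adding further rungs are summable. We may therefore assume $\Gamma^2\le L\le\Gamma^4$ from now on.

### C. Upper bound on the entropy

The preceding truncation is likely to succeed already for $L'=2R(10\Gamma)$. Since $L\le\Gamma^4$, the exceptional sectors cost only $O(1)$ in (5). Hence

$$\overline S\le C\,\Gamma^{1+\epsilon}/|\Delta|.$$

It remains to prove $\overline S\le C\Gamma^{3/2+2\epsilon}$.

Let $\mathsf H$ describe $A$, and let $\mathsf H'$ describe its first $\ell_1=4\Gamma^{3/2+\epsilon}$ sites. Fix the couplings. Call $\tau_A$ *typical* if the likely events of Lemma 4 hold for both matrices. The vectors $\mathbf v(s)$ have inner products $\mathbf v(s)\cdot\mathbf v(s')=f(s-s')$, where

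$$f(s)=(\cos2s\mathsf H)_{11}.$$

Let $\zeta(E)$ interpolate linearly in $|E|$ between $0$ for $|E|\le e^{-\sqrt\Gamma}$ and $1$ for $|E|\ge2e^{-\sqrt\Gamma}$. Put $F(E)=\zeta(E)\cos2sE$. Expanding in the two eigenbases gives

$$F(\mathsf H)_{11}-F(\mathsf H')_{11}=b_{\ell_1}\sum_{k,l}\frac{F(E_k)-F(E_l')}{E_k-E_l'}\,\psi_k(1)\psi_k(\ell_1+1)\,\psi'_l(\ell_1)\psi_l'(1).$$

For $|s|\le t$ the difference quotient is at most $Ct$. Each nonzero term contains a mode above $e^{-\sqrt\Gamma}$, which is below $t^{-30}$ at one of the two sites. The sum is thus at most $t^{-20}$. To this accuracy, the high energy part of $f$ is determined by the $\tau$ spins in the first $\ell_1$ sites.

Now consider the rest of $f$. Modes below $t^{-10}$ contribute a constant, up to $O(t^{-18})$. Modes with $|\psi_k(1)|<t^{-10}$ contribute at most $Nt^{-20}$. By Lemma 4(b), at most $C\Gamma^{1/2+2\epsilon}$ modes remain. Round their energies and weights, and the constant, to multiples of $t^{-20}$.

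Label a typical $\tau_A$ by these rounded numbers and by its spins in the first $\ell_1$ sites. There are at most $\exp(C\Gamma^{3/2+2\epsilon})$ labels. Equal labels imply $|f-f^*|\le t^{-17}$ for $|s|\le t$.

Choose one representative $\mathbf v^*$ for each label. Regard $\mathbf v$ and $\mathbf v^*$ as maps $\mathcal V,\mathcal V_*$ from $L^2[0,t]$ to $\mathbb R^{2L}$. We use the Powers–Størmer inequality [15], $\|\sqrt P-\sqrt{P'}\|_2^2\le\|P-P'\|_1$ for positive $P,P'$. Minimizing over orthogonal matrices $O$ gives

$$\min_O\|\mathcal V-O\mathcal V_*\|_2^2\le\big\||\mathcal V|-|\mathcal V_*|\big\|_2^2\le\|\mathcal V^T\mathcal V-\mathcal V_*^T\mathcal V_*\|_1\le4Lt^{-16}.$$

Hence $\int_0^t\|\mathbf v-O\mathbf v^*\|\,ds\le t^{-7}$. The matrix $O$ is implemented by a unitary $U(\tau_A)$ on the $\sigma$ spins of $A$.

Moreover, $\mathbf v^*(s)$ stays within $O(t^{-9})$ of a fixed subspace of dimension $d\le C\Gamma^{1+3\epsilon}$. This subspace has two directions for each relevant mode, and one for all modes below $t^{-10}$ together.

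For typical $\tau_A$ we conclude that

$$W=U(\tau_A)\,\hat W\,U(\tau_A)^\dagger+O(t^{-6}).$$

Here $\hat W$ depends on $\tau_A$ only through its label, and acts on $A$ through $d$ Majorana operators. Its operator Schmidt rank is at most $2^d$. The typical part of the state is therefore within $O(t^{-6})$ of a vector with Schmidt rank at most $2^d$ times the number of labels. The atypical part has mean squared norm at most $Ce^{-c\Gamma^\epsilon}$.

Inequality (5) now gives $\overline S\le C\Gamma^{3/2+2\epsilon}$. The upper bound for single samples follows from Markov's inequality.

### D. Independence of the slow modes

We return to the whole chain. Put $a=10\epsilon$ and $\eta=\exp(-\Gamma^{1-a/2})$, so that $\eta=t^{-o(1)}$. Choose a number of modes $M$, a length $\ell$ and an energy window $\mathcal Z$ as follows.

| Case | $M$ | $\ell$ | $\mathcal Z$ |
|---|---|---|---|
| $\xi_t\ge\Gamma^{2a}$ | $\xi_t\Gamma^{-a}$ | $\xi_t\Gamma^{1-2a}$ | $[e^{-\xi_t},e^{-M}]$ |
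| $\xi_t<\Gamma^{2a}$ | $\Gamma^a$ | $\Gamma^{1-a}$ | $[c,C]$ |

In both cases

$$\ell\ge\xi_t\Gamma^{1-3a},\qquad M^3\ll\ell,\qquad\ell+\Gamma^{1+3\epsilon}\ll M\Gamma.\tag{S3}$$

Let $I_0=[-\ell-1,\ell+1]$ and $\mu=\varrho\,(\min\mathcal Z)^2$. Then $\mu^M\ge\eta$. With probability $1-o(1)$ the following hold.

(i) For $I\subset I_0$ and $z\in\mathcal Z$, the matrix $T_I(z)$ and its first two derivatives have norm at most $1/\eta$.

(ii) There is a set $\mathcal M$ of $M$ modes with energies in $\mathcal Z$ and $|E_k^2-E_l^2|\ge\mu$. Each has $|\psi_k(o)|\ge c\eta/N$ at some site $o=o_k\in\{0,1\}$.

In the first case, (i) follows from Lemma 1(a) with $\gamma=M$ and Cauchy's estimate. Lemma 1(c) gives $\mathcal W(I_0,M)\ge c\Gamma/\xi_t\gg M$, and Lemma 1(b) shows that $\mathcal W(I_0,\xi_t)$ is much smaller.

In the second case, (i) follows from the trivial bound $e^{C\ell}$. Every site has spectral weight at least $c$ in $\pm\mathcal Z$, because $(\mathsf H^2)_{xx}\ge c$ and $\|\mathsf H\|\le C$.

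In either case the total weight on $I_0$ of the modes in $\mathcal Z$ is much larger than $M$. So at least $M$ of them have weight at least $1/N$ there. Propagating to the cut with (i), and using Lemma 4(c), gives (ii).

Let $X$ and $Y$ be the odd bonds at distance between $\ell/2$ and $\ell$ from the cut, on the left and right respectively. These are transverse field bonds. A dot denotes $\partial_z$.

**Lemma 5.** *With probability $1-o(1)$, the following holds simultaneously for all choices of*

- *energies $z_1,\dots,z_M\in\mathcal Z$ with $|z_k^2-z_l^2|\ge\mu$;*
- *solutions $u^k(z)$ whose data at site $2$ and $z=z_k$ satisfy $\eta^3\le\|w\|\le1/\eta$ and $\|\dot w\|\le1/\eta$;*
- *unit vectors $(p_k,q_k)\in\mathbb R^{2M}$.*

*Put $\beta_y^k=b_yu^k_yu^k_{y+1}$. Then*

$$\Lambda_y=\sum_k\left[p_k\beta^k_y(z_k)+q_k\dot\beta_y^k(z_k)\right]$$

*has modulus at least $\eta^C$ for all but a fraction $1/500$ of the $y\in Y$. The mirror statement holds for $X$.*

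*Proof.* First fix all the parameters. Let $m=2M+2$ and condition on the couplings before the site $y-m$. Suppose that (i) holds up to that site, which we relabel $0$. The data there satisfy $\|w_0\|\ge\eta^C$ and $\|w_0\|,\|\dot w_0\|\le\eta^{-C}$.

Put $c_x=b_x^2$ and $U_n=u_nb_0\cdots b_{n-1}$. The pair $(U_0,U_1)$ has norm comparable to $\|w_0\|$, and

$$U_{n+1}=zU_n-c_{n-1}U_{n-1},\qquad\beta_y=\frac{U_mU_{m+1}}{c_0\cdots c_{m-1}}.$$

Thus $Q=\Lambda_y\,c_0\cdots c_{m-1}$ is a polynomial of degree at most two in each $c_x$. We show that it has a large coefficient by evaluating it at a special point.

Set $c_x=0$ for odd $x$. Then

$$U_mU_{m+1}=z\,U_2^2\prod_{i=1}^M(z^2-c_{2i})^2,\qquad U_2=zU_1-c_0U_0.$$

Choose $k$ with $p_k^2+q_k^2\ge1/M$. Set $M-1$ of the $c_{2i}$ equal to the $z_l^2$ with $l\ne k$, and call the last one $c_*$. The double zeros remove all terms with $l\neq k$ from $Q$. One of the choices $c_0=0,1$ gives $|U_2(z_k)|\ge cz_k\|w_0\|$.

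The function $\Phi=zU_2^2\prod_{l\ne k}(z^2-z_l^2)^2$ therefore obeys $|\Phi|\ge\eta^C$ and $|\dot\Phi|\le\eta^{-C}$ at $z_k$. Also,

$$Q=(p_k\Phi+q_k\dot\Phi)(z_k^2-c_*)^2+4q_kz_k\Phi\,(z_k^2-c_*).$$

If the second coefficient is sufficiently small, then $q_k$ is negligible and the first is comparable to $p_k\Phi$. So $|Q|\ge\eta^C$ for some $c_*\in[0,1]$. Since $C^m\le1/\eta$, some coefficient of $Q$ has modulus at least $\eta^{C}$.

Lemma 2 with $\lambda=\eta^{1/m}$ now gives, for a fixed $C_1$,

$$\mathbb P\big(|\Lambda_y|\le2\eta^{C_1}\,\big|\,\text{earlier couplings}\big)\le\eta^{1/(5m)}.$$

Split $Y$ into residue classes modulo $m$, each of size $n\ge c\ell/M$. Condition successively within a class. The probability that (i) holds and a fraction $1/500$ of the class is small is at most $2^n\eta^{n/(2500m)}$. Summing over classes gives a bound $\eta^{c\ell/M^2}$.

Under (i), $\Lambda_y$ has Lipschitz constant at most $\eta^{-C}$ in its $7M$ real parameters. A net of $\eta^{-CM}$ admissible parameter values therefore suffices. The union bound succeeds because $\ell\gg M^3$. ∎

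Let $\mathcal R\supset\mathcal M$ be the modes relevant to $I_0$. Define the $X\times Y$ matrix $\mathcal F_n$ by (3), with the sum restricted to $\mathcal R$. Put $r=\lceil M/4\rceil$.

**Lemma 6.** *Assume (i), (ii), Lemma 4(c) and the conclusion of Lemma 5. All but a fraction $31e^{-M/8}$ of the patterns $n\in\{\pm1\}^{\mathcal R}$ have the following property. Whenever $D\subset X$ and $D'\subset Y$ each contain at least a quarter of the bonds, $\mathcal F_n$ has an $r\times r$ minor in $D\times D'$ of modulus at least $\eta^{Cr}$.*

*Proof.* Let $G=(z-\mathsf H)^{-1}$ and $\partial_x=\partial/\partial\ln b_x$. For $i\le o\le j$ we have $G_{ij}=G_{io}G_{oj}/G_{oo}$. Hence, for $x\in X$ and $y\in Y$,

$$\partial_x\partial_y\ln\det(z-\mathsf H)=-4b_xb_y\,\frac{G_{xo}G_{x+1,o}\,G_{yo}G_{y+1,o}}{G_{oo}^2}.$$

For $k\in\mathcal M$ put $u_i^k(z)=(z-E_k)G_{io}(z)$. This is regular near $E_k$ and solves the recursion away from $o$. At $z=E_k$ it equals $\psi_k(i)\psi_k(o)$, and its derivative has norm at most $1/(\varrho E_k)$. It therefore meets the hypotheses of Lemma 5 on both sides.

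Taking the residue at $E_k$ gives

$$\partial_x\partial_yE_k=\partial_z\frac{4\beta^k_x\beta^k_y}{(u^k_o)^2}\bigg|_{E_k}=\begin{pmatrix}\beta^k_x&\dot\beta^k_x\end{pmatrix}\mathcal N_k\begin{pmatrix}\beta^k_y\\ \dot\beta^k_y\end{pmatrix},$$

where

$$\mathcal N_k^{-1}=\frac14\begin{pmatrix}0&(u_o^k)^2\\(u_o^k)^2&2u_o^k\dot u_o^k\end{pmatrix},\qquad\|\mathcal N_k^{-1}\|\le1/\eta.$$

Consider subsets of $X$ and $Y$ that each contain more than a fraction $1/500$. By Lemma 5, on each subset the $2M$ vectors $\beta^k,\dot\beta^k$ form a matrix with smallest singular value at least $\eta^C$. Suppose $n,n'$ agree outside $\mathcal M$ and differ in at least $r$ places. Then $\mathcal F_n-\mathcal F_{n'}$, restricted to these subsets, has at least $2r$ singular values above $2\eta^{C_2}$, for a fixed $C_2$.

Call $n$ *degenerate* if, on some $D\times D'$ as in the statement, the $r$th singular value of $\mathcal F_n$ is below $\eta^{C_2}$. Suppose 32 degenerate patterns agree outside $\mathcal M$ and have mutual distances at least $r$. Their rectangles each have density at least $1/16$. By inclusion–exclusion, two of them overlap with density at least $1/496$. On this overlap, Weyl's inequality puts the $(2r-1)$th singular value of the difference below $2\eta^{C_2}$. This is a contradiction.

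For fixed signs outside $\mathcal M$, the degenerate patterns thus lie in 31 Hamming balls of radius less than $M/4$. Their fraction is at most $31e^{-M/8}$.

For any other pattern, the squares of the $r\times r$ minors in $D\times D'$ sum to at least $\eta^{2rC_2}$, by the Cauchy–Binet formula. There are at most $\ell^{2r}$ minors, which proves the lemma. ∎

### E. Lower bound on the entropy

For each rung whose field bond lies in $X\cup Y$, add independent variables $\nu_j^\pm$ to $\ln(h_j\pm K_j)$. Take them uniform on $[-\delta,\delta]$, with $\delta=t^{-2/5}$. By the bounded variation assumption, this changes the law of the couplings by $O(\ell\delta)$ in total variation. It suffices to prove the lower bound for the perturbed ensemble. In sector $\tau$ the perturbation is $\nu=(\nu_j^{\tau_j})$.

Call a sector *good* if its unperturbed couplings satisfy Lemma 4(b) and the assumptions of Lemma 6. The mean fraction of other sectors is $o(1)$.

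**Expansion in a good sector.** Only relative gaps matter, because the perturbation is multiplicative [16]. Indeed $\mathsf H(\nu)=e^{\Theta}\mathsf He^{\Theta}$, with $\Theta$ diagonal and $\|\Theta\|\le\|\nu\|_1$. Thus

$$\mathsf H(\nu)-z=e^\Theta\left[\mathsf H-z+z(1-e^{-2\Theta})\right]e^\Theta.$$

For complex $\|\nu\|_1\le c\varrho$, this has inverse bounded by $C/(\varrho E_k)$ on the circle $|z-E_k|=\varrho E_k/2$. The circle encloses exactly one eigenvalue $E_k(\nu)$. This eigenvalue and its projector are analytic and bounded.

For our real $\nu$, Cauchy's estimates give two bounds. The operator $\hat n_k$ changes by at most $\Gamma^C\delta$. The second order Taylor polynomial of $E_k(\nu)$ has error at most $\Gamma^C\delta^3=o(1/Nt)$.

A mode outside $\mathcal R$ shifts by at most $t^{-9}$. Either its energy is below $t^{-10}$, or $\psi_k$ remains an approximate eigenvector to that accuracy.

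Using $e^{-i\theta\hat n}=\cos\theta-i\hat n\sin\theta$ for each mode, we obtain in operator norm

$$e^{-itH_\tau(\nu)}=e^{-itH_\tau}\sum_ne^{-itQ_n(\nu)}\,\Pi_n+o(1).\tag{S4}$$

Here $\Pi_n$ projects on the unperturbed occupations $n$ of the modes in $\mathcal R$. The real quadratic polynomial $Q_n$ has $X\times Y$ Hessian block $\mathcal F_n$.

Define $\tilde\Psi$ by using (S4), and deleting all degenerate patterns and all sectors that are not good. Averaged over the initial $\sigma^z$ configuration, every pattern has weight $2^{-|\mathcal R|}$. Lemma 6 therefore gives

$$\overline{\|\Psi-\tilde\Psi\|^2}=o(1).$$

**Purity.** Regard the $\sigma$ wavefunction in each sector as a matrix between $A$ and $B$, with Hilbert–Schmidt norm at most one. As in Ref. [9],

$$\operatorname{tr}\tilde\rho_A^2=\Big\langle\operatorname{tr}\,\tilde\Psi_{\tau_A\tau_B}\tilde\Psi^\dagger_{\tau_A'\tau_B}\tilde\Psi_{\tau_A'\tau_B'}\tilde\Psi^\dagger_{\tau_A\tau_B'}\Big\rangle,$$

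with a uniform average over the four half configurations.

Let $D\subset X$ be the bonds where $\tau_A\ne\tau_A'$, and let $D'\subset Y$ be those where $\tau_B\neq\tau_B'$. Terms in which either set contains less than a quarter of its bonds contribute at most $2e^{-c\ell}$ in total.

In every other term, expand the four factors in patterns. By Lemma 4(b) this gives at most $\exp[C(\ell+\Gamma^{1+3\epsilon})]$ summands. Each is a phase times a coefficient that is independent of $\nu$ and has modulus at most one.

For the pattern in the first factor, choose the $r\times r$ submatrix $\mathcal F$ in $D\times D'$ provided by Lemma 6. Let $\mathbf x,\mathbf y\in[-\delta,\delta]^r$ be the perturbations that $\tau_A$ and $\tau_B$ select on its rows and columns. Since $\tau_A'$ selects the other variable on each of these bonds, $\mathbf x$ enters only the first and fourth factors. Likewise $\mathbf y$ enters only the first and second.

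The only term coupling $\mathbf x$ to $\mathbf y$ is therefore $\mathbf x^T\mathcal F\mathbf y$. With the other variables fixed, the average of the phase involves functions $f_1,f_2$ of unit modulus and obeys

$$\left|\int\frac{d\mathbf x\,d\mathbf y}{(2\delta)^{2r}}\,f_1(\mathbf x)f_2(\mathbf y)\,e^{-it\,\mathbf x^T\mathcal F\mathbf y}\right|\le\left(\frac{\pi}{2t\delta^2}\right)^{r/2}|\det\mathcal F|^{-1/2}\le t^{-r/20}.$$

The first inequality follows from Cauchy–Schwarz and Plancherel's theorem. It is the bilinear case of Hörmander's estimate [17]. The second uses $t\delta^2=t^{1/5}$ and $\eta=t^{-o(1)}$.

By (S3),

$$\overline{\operatorname{tr}\tilde\rho_A^2}\le2e^{-c\ell}+\exp\left[C(\ell+\Gamma^{1+3\epsilon})-M\Gamma/80\right]\le3e^{-c\ell}.$$

**Entropy.** With probability $1-o(1)$ we have both $\|\Psi-\tilde\Psi\|\le1/4$ and $\operatorname{tr}\tilde\rho_A^2\le e^{-c\ell/2}$. Every Schmidt coefficient of $\tilde\Psi$ is then at most $e^{-c\ell/8}$. Any projector $P$ on $A$ of rank at most $e^{c\ell/8}$ satisfies

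$$\|P\Psi\|\le\tfrac14+e^{-c\ell/16}\le\tfrac12.$$

So at least $3/4$ of the weight of $\rho_A$ lies on eigenvalues no larger than $e^{-c\ell/8}$. This gives

$$S\ge c'\ell\ge c'\,\xi_t\,\Gamma^{1-30\epsilon}$$

with probability $1-o(1)$. Together with Secs. B and C, this proves the theorem. ∎
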